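\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\del}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Wr}{\mathrm{Wr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{The moduli space of Bryant surfaces of genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Complete surfaces of constant mean curvature with embedded ends come in finite dimensional families. The local theory of these families is due to J. P\'erez and A. Ros \cite{Per-Ros} for minimal surfaces of $\R^3$, to R. Kusner, R. Mazzeo and D. Pollack \cite{Kus-Maz-Pol} for constant mean curvature surfaces of $\R^3$, and to F. Pacard and F. Pimentel \cite{Pac-Pim} for surfaces of mean curvature $1$ in $\HH^3$, also called Bryant surfaces. In each case an index computation predicts the dimension of the moduli space, and the prediction is correct near a nondegenerate surface. The theory does not say which surfaces are nondegenerate. It excludes neither a rigid surface, nor a whole component made of degenerate ones.

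\medskip

In Euclidean space, this difficulty has been overcome for Alexandrov embedded surfaces of genus $0$ whose ends are coplanar. The minimal case is the work of C. Cos\'{\i}n and A. Ros \cite{Cos-Ros}. For nonzero mean curvature, the surfaces with three ends are classified in \cite{Gro-Kus-Sul}, and coplanar surfaces are shown to be nondegenerate in \cite{Kor-Kus-Rat} and \cite{GKKRS}. All these proofs start from a plane of symmetry, which cuts the surface into two disks.

\medskip

In hyperbolic space, surfaces of genus $0$ with three ends are governed by spherical triangles; see \cite{Ume-Yam-2}, \cite{Bob-Pav-Spr} and the result of P. Collin and H. Rosenberg reported in \cite{Pac-Pim}. Embedded surfaces with any number of ends were obtained in \cite{Pac-Pim}, and later in \cite{Tra}, by joining tangent horospheres with small necks. It is proved in \cite{Pac-Pim} that these particular surfaces are nondegenerate when their genus is $0$. The present paper deals with \emph{all} embedded Bryant surfaces of genus $0$, with no assumption of symmetry or of smallness.

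\begin{definition}
An $n$-noid is a complete conformal immersion $X$ of $M=\C P^1-\{z_1,\ldots,z_n\}$ into $\HH^3$, of mean curvature $1$, whose ends are regular, embedded and asymptotic to ends of embedded catenoid cousins.
\end{definition}

The $j$-th end converges to a point $p_j\in\del\HH^3$. If $p_j$ is the origin of the half space model $\{(x,y)\in\C\times\R\,:\,y>0\}$, the end is a graph on which $y$ is comparable to $|x|^{1+\mu_j}$. We call $\mu_j\in(0,1)$ the \emph{exponent} of the end. In the ball model, $X$ extends to a ${\cal C}^1$ immersion of $\C P^1$.

\begin{definition}
An $n$-noid is Alexandrov embedded if this immersion extends to a ${\cal C}^1$ immersion $\iota$ of a compact $3$-manifold $\overline\Omega$ with boundary $\C P^1$, the mean curvature vector pointing into $\overline\Omega$. It is nondegenerate if no nonzero Jacobi field is ${\cal O}(|z-z_j|^\gamma)$ at every end for some $\gamma>1$.
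\end{definition}

This is the unmarked nondegeneracy of \cite{Pac-Pim}. As in that paper, ${\cal M}^u_{0,n}$ denotes the space of properly embedded Bryant surfaces of genus $0$ with $n$ ends, congruent surfaces being distinguished. It is a real analytic variety of formal dimension $3n$. We always assume $n\geq3$, since only horospheres and catenoid cousins occur otherwise \cite{Col-Hau-Ros}. The elements of ${\cal M}^u_{0,n}$ are then Alexandrov embedded $n$-noids (see \S 2.2). Our first question is~:

\medskip

Is the formal dimension of ${\cal M}^u_{0,n}$ its true dimension~?

\begin{theorem}
For every $n\geq 3$, the moduli space ${\cal M}^u_{0,n}$ has dimension exactly $3n$ at each of its points, and it has an open dense subset consisting of nondegenerate surfaces. The same is true of the space of Alexandrov embedded $n$-noids.
\label{th:1}
\end{theorem}

This will follow from a description of the parameters. The holonomy of an $n$-noid around its ends is given by $n$ elements of $SU(2)=S^3$ whose product is the identity. Their partial products are the vertices of a closed geodesic polygon in $S^3$, with sides of lengths $\pi(1-\mu_j)$. Let ${\cal P}_n$ be the manifold, of dimension $3n-6$, of closed $n$-gons of $S^3$ which do not lie in a great circle, modulo $SO(4)$. Let ${\cal A}_n$ be the space of Alexandrov embedded $n$-noids with labeled ends, modulo orientation preserving isometries. The polygon $\Hol(X)$ depends on a choice of generators of $\pi_1(M)$, which can be made consistently near any point of ${\cal A}_n$. The second question is~:

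\medskip

Do spherical $n$-gons play for $n$-noids the role which triangles play for trinoids~?

\medskip

\noindent
Locally they do, up to finite branching.

\begin{theorem}
The holonomy of every $X\in{\cal A}_n$ belongs to ${\cal P}_n$. Moreover, there is an integer $d\geq1$ and there are arbitrarily small neighborhoods ${\cal U}$ of $X$ in ${\cal A}_n$ such that~:
\begin{enumerate}
\item[(i)] $\Hol({\cal U})$ is open in ${\cal P}_n$.
\item[(ii)] Each polygon of $\Hol({\cal U})$ has at most $d$ preimages in ${\cal U}$, and those of an open dense subset have exactly $d$.
\end{enumerate}
\label{th:2}
\end{theorem}

Thus an embedded Bryant surface of genus $0$ cannot be deformed without changing its polygon, and every small change of the polygon is realized by embedded surfaces. In particular, the $n$ exponents can always be varied independently. For a large range of exponents, we show that there is no degenerate surface at all.

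\begin{theorem}
Every $n$-noid with $\mu_1+\cdots+\mu_n\leq4$ is nondegenerate, whether it is Alexandrov embedded or not. In particular, ${\cal M}^u_{0,4}$ is a real analytic manifold of dimension $12$.
\label{th:3}
\end{theorem}

Finally, let ${\cal M}^m_{0,(p_j)_j}\subset{\cal M}^u_{0,n}$ be the marked moduli space of \cite{Pac-Pim}, made of the surfaces whose ends are at given points. Its formal dimension is $n$.

\begin{theorem}
For almost every $(p_1,\ldots,p_n)\in(\del\HH^3)^n$, the space ${\cal M}^m_{0,(p_j)_j}$ has dimension exactly $n$ at each of its points.
\label{th:4}
\end{theorem}

Let us explain the proof of Theorem~\ref{th:2}. The Weierstrass data of $n$-noids lie in a complex manifold of dimension $3n-6$. On it, the holonomy is a holomorphic map to a manifold of the same dimension. We must show that this map contracts no complex curve passing through ${\cal A}_n$. Alexandrov reflection and a length-area argument show that certain explicit holomorphic functions $m_{jk}$ of the data are bounded on ${\cal A}_n$. Outside a special locus these functions determine the data, and the maximum principle then leaves no room for contracted curves.

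\medskip

We do not prove that every surface is nondegenerate when $n\geq5$, nor that ${\cal A}_n$ is connected. The method does not apply in positive genus, where the two complex manifolds no longer have the same dimension.

\section{Preliminaries}

\subsection{Weierstrass data}

We identify $\HH^3$ with the set of positive Hermitian $2\times2$ matrices $X$ of determinant $1$, on which $g\in SL(2,\C)$ acts by $X\mapsto gXg^*$. The half space coordinates are $x=X_{12}/X_{22}$ and $y=1/X_{22}$, and we set $|X|:=(|x|^2+y^2)^{1/2}$. A nonzero vector $\psi\in\C^2$ defines the point $[\psi]:=\psi_1/\psi_2$ of $\del\HH^3$.

\medskip

By \cite{Bry}, an $n$-noid can be written $X=FF^*$. Here $F$ is a holomorphic map from the universal cover of $M$ to $SL(2,\C)$, with monodromy in $SU(2)$, and $dF\,F^{-1}$ is a nowhere vanishing nilpotent $1$-form on $M$. At a regular embedded end, this form has a pole of order exactly $2$ \cite{Ume-Yam-1}. Choose an affine coordinate in which all $z_j$ are finite. Taking a square root as in \cite{Bob-Pav-Spr}, we find that the columns of $F$ solve
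\begin{equation}
\psi'=\det(s,\psi)\,s,\qquad\mbox{where}\qquad s(z)=\sum_{j=1}^n\frac{v_j}{z-z_j}=\frac{P(z)}{\prod_j(z-z_j)} .
\label{eq:ode}
\end{equation}
Here $v_j\in\C^2$, and $P=(P_1,P_2)$ is a pair of polynomials whose resultant, as forms of degree $n-1$, is not $0$.

\medskip

Let ${\cal S}$ be the set of all such data $(z_j,v_j)_j$, with no condition on the monodromy, modulo the action of M\"obius transformations on $s\sqrt{dz}$ and of $SL(2,\C)$ on $\C^2$. This is a complex manifold of dimension $3n-6$. A chart is obtained by fixing three of the $z_j$ and by putting two independent vectors among the $v_j$ in the form $(1,0)$, $(0,*)$. The expressions
\begin{equation}
m_{jk}:=\frac{\det(v_j,v_k)}{z_j-z_k}\qquad\mbox{and}\qquad f_j:=\sum_{k\neq j}m_{jk}
\label{eq:m}
\end{equation}
are invariant under both groups, so they are holomorphic functions on ${\cal S}$. Up to a constant, the Hopf differential is $Q\,dz^2$, where
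\[
Q:=\det(s,s')=\frac{\Wr(P)}{\prod_j(z-z_j)^2},\qquad \Wr(P):=P_1P_2'-P_2P_1' .
\]
The polynomial $\Wr(P)$ has degree at most $2n-4$, and the coefficient of $(z-z_j)^{-2}$ in $Q$ is $f_j$. For an $n$-noid one has $4f_j=1-\mu_j^2$, as for the catenoid cousin.

\medskip

The induced metric is $e^{2\omega}|dz|^2$, with $e^\omega=|F^{-1}s|^2$. The secondary Gauss map $N:=[F^{-1}s]$, seen as a multivalued map to the unit sphere, pulls back the round metric to $4\sigma|dz|^2$, where $\sigma:=|Q|^2e^{-2\omega}$. The Jacobi operator is $\Delta-2K$, so the Jacobi equation reads
\begin{equation}
u_{z\bar z}+2\,\sigma\,u=0 .
\label{eq:jac}
\end{equation}
The components of $N$ are local solutions of it.

\subsection{The ends}

Conversely, data for which all $f_j\in(0,\frac14)$, together with a fundamental matrix $F$ with unitary monodromy, define an $n$-noid. We need its asymptotic behavior with some precision.

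\begin{lemma}
Assume that $v_j=(0,c)$. Set $\zeta:=z-z_j$, $\mu:=\sqrt{1-4f_j}$ and $a_j:=\frac{1+\mu}2$. Then, for some $b>0$ and for $\delta=\min(1,2\mu)$,
\begin{equation}
x=\frac{a_j^2}{c^2}\,\zeta\,(1+{\cal O}(|\zeta|^\delta)),\qquad y=b\,|\zeta|^{1+\mu}\,(1+{\cal O}(|\zeta|^\delta)).
\label{eq:end}
\end{equation}
These expansions can be differentiated, and they are locally uniform in the data and in $F$.
\label{le:end}
\end{lemma}
{\bf Proof~:} In the unknown $(\psi_1/\zeta,\psi_2)$, the system (\ref{eq:ode}) has a simple pole with residue
\[
\begin{pmatrix}f_j-1&f_j^2/c^2\\-c^2&-f_j\end{pmatrix}.
\]
Its eigenvalues are $-a$, for $a=\frac{1\pm\mu}2$, and they do not differ by an integer. Hence there are two Frobenius solutions
\begin{equation}
\psi^{(a)}=\zeta^{-a}\left(a^2c^{-2}\zeta+{\cal O}(\zeta^2),\ 1+{\cal O}(\zeta)\right),
\label{eq:fro}
\end{equation}
which depend holomorphically on the data. They are eigenvectors of the local monodromy, with distinct eigenvalues. As this monodromy is unitary, $X$ is a combination with positive coefficients of the two matrices $\psi^{(a)}\psi^{(a)*}$. This gives (\ref{eq:end}). \hfill$\Box$

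\medskip

So $p_j=[v_j]$. Moreover $e^\omega$ and $|F|^2$ are comparable to $|\zeta|^{-1-\mu}$, and $\sigma$ is comparable to $|\zeta|^{2\mu-2}$. We say that $n$-noids converge when their data and their matrices $F$ do. The surfaces then converge smoothly on compact sets, the asymptotic parameters of their ends converge, and the extended immersions of $\C P^1$ converge in ${\cal C}^1$.

\medskip

Let us check that a surface of ${\cal M}^u_{0,n}$ is an Alexandrov embedded $n$-noid. By \cite{Col-Hau-Ros}, its ends are regular and are graphs on which $y$ is comparable to $|x|^{1+\mu_j}$, with $\mu_j>0$ and $\mu_j\neq1$. The mean convex side lies just above each of these graphs, so no two ends have the same limit point. Suppose that $\mu_j>1$ and put $p_j$ at $\infty$. Then $y$ tends to $0$ on all the ends. At its maximum the surface touches a horosphere from below, with the same mean curvature vector, which the maximum principle forbids. Hence $\mu_j<1$. It follows also that the embedded surfaces are those whose extension to $\C P^1$ is an embedding, so they form an open set.

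\subsection{The holonomy map and the Wronski map}

Let ${\cal S}^*\subset{\cal S}$ be the open set where the monodromy of (\ref{eq:ode}) is irreducible. Let ${\cal R}$ be the complex manifold, of dimension $3n-6$, of conjugacy classes of irreducible representations of $\pi_1(M)$ in $SL(2,\C)$. The unitary classes form a maximal totally real submanifold of ${\cal R}$, which is ${\cal P}_n$. In particular, a nowhere dense complex analytic subset of an open set of ${\cal R}$ meets ${\cal P}_n$ in a nowhere dense set.

\medskip

Near each point of ${\cal S}^*$, a choice of generators gives a holomorphic map $\Hol$ with values in ${\cal R}$. Another choice composes it with an automorphism of ${\cal R}$ preserving ${\cal P}_n$. Hence the local fibers of $\Hol$ and the set $\Hol^{-1}({\cal P}_n)$ are well defined.

\medskip

An irreducible unitarizable representation preserves exactly one positive Hermitian form of determinant $1$. If such representations converge to an irreducible one, the forms converge. Indeed, if they were unbounded, a normalized limit would be an invariant form of rank $1$. So $\Hol^{-1}({\cal P}_n)$ is closed in ${\cal S}^*$, and on this set a matrix $F$ with unitary monodromy can locally be chosen continuously.

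\medskip

We also use two classical facts about the map $P\mapsto\Wr(P)$, from $\C^{2n}$ to $\C^{2n-3}$ (see \cite{Gol}).
\begin{enumerate}
\item[(W1)] The preimage of a nonzero polynomial is a finite union of $SL(2,\C)$-orbits. Indeed, $\Wr$ induces a linear projection without base points of the Grassmannian of $2$-planes, and such a projection is finite.
\item[(W2)] The critical points of $\Wr$ form a proper algebraic subset, since the differential at $(1,z^{n-1})$ is onto. At a regular point $P$, the kernel of the differential is ${\mathfrak{sl}}(2,\C)\,P$, by a count of dimensions.
\end{enumerate}
We denote by ${\cal W}\subset{\cal S}$ the nowhere dense analytic subset where $P$ is critical.

\section{Alexandrov embedded $n$-noids}

If $X$ is Alexandrov embedded, we set $\Omega:=\overline\Omega-\{z_1,\ldots,z_n\}$. Since $\iota$ is open in the interior, it maps $\Omega$ properly into $\HH^3$. With the induced metric, $\Omega$ is a complete hyperbolic manifold with boundary $M$.

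\subsection{Deformations}

\begin{proposition}
Among $n$-noids, Alexandrov embeddedness is an open and closed condition.
\label{pr:def}
\end{proposition}
{\bf Proof~:} A ${\cal C}^1$-small change of $\iota$ on the boundary extends to a ${\cal C}^1$-small change on $\overline\Omega$. So the condition is open.

\medskip

Consider now smooth immersed spheres of $\HH^3$ with positive mean curvature. We say that such a sphere \emph{bounds} if it extends to an immersed compact manifold on its mean convex side. This condition is open, and we recall why it is closed for smooth convergence (compare \cite{Mee-Tin}). Let $Y_k\to Y$, where $Y_k$ bounds $\Omega_k$. There is $\delta>0$ such that, for large $k$, the inner parallel surfaces of $Y_k$ at distance at most $\delta$ are immersed and have positive mean curvature. If the normal injectivity radius of $\del\Omega_k$ were less than $\delta$, two sheets of one of these surfaces would touch, each lying on the mean convex side of the other, with opposite normals. The sum of their mean curvatures would then be nonpositive, which is absurd. So $\del\Omega_k$ has an embedded collar of width $\delta$. For large $k$, $Y$ is a normal graph over $Y_k$ of height less than $\delta/2$, and therefore it bounds.

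\medskip

Let $X_k\to X$ be $n$-noids, the $X_k$ being Alexandrov embedded. Write each end as a graph $y=u(x)$ near $x=0$. Fix a cutoff function $\eta$ equal to $1$ for $|x|\leq1$ and to $0$ for $|x|\geq2$, and replace $u$ by
\[
u_\rho:=(1-\eta(x/\rho))\,u+\eta(x/\rho)\,C_0\,\rho^{1+\mu},
\]
where $C_0$ is large enough that $u_\rho\geq u$. By Lemma~\ref{le:end}, $|\nabla u_\rho|^2+u_\rho|\nabla^2u_\rho|={\cal O}(\rho^{2\mu})$ for $|x|\leq2\rho$. The mean curvature of the graph,
\[
\frac1{\sqrt{1+|\nabla u_\rho|^2}}+\frac{u_\rho}2\,\mbox{div}\,\frac{\nabla u_\rho}{\sqrt{1+|\nabla u_\rho|^2}},
\]
is therefore $1+{\cal O}(\rho^{2\mu})$. We obtain smooth immersed spheres $Y_{k,\rho}$ and $Y_\rho$ with positive mean curvature, for all $\rho\in(0,\rho_0]$, where $\rho_0$ does not depend on $k$.

\medskip

For fixed $k$ and small $\rho$, the sphere $Y_{k,\rho}$ is ${\cal C}^1$-close to $X_k$, so it bounds. By continuity in $\rho$, the sphere $Y_{k,\rho_0}$ bounds. Letting $k$ tend to $\infty$, we see that $Y_{\rho_0}$ bounds. Attaching the regions $u\leq y\leq u_{\rho_0}$ shows that $X$ is Alexandrov embedded. \hfill$\Box$

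\subsection{Reflections}

The next statement is the reflection principle of \cite{Ale}, applied at infinity as in \cite{Lev-Ros}.

\begin{lemma}
Let $X$ be Alexandrov embedded, let $D$ be a closed half space of $\HH^3$ whose boundary at infinity contains no $p_j$, and let $w\in M$ satisfy $X(w)\in D$. If $X(w)\in\del D$, the mean curvature vector at $w$ points strictly out of $D$. Otherwise, the geodesic segment from $X(w)$ to its mirror image in $\del D$ lifts to a path of $\Omega$ which starts at $w$ and has no other point on $M$.
\label{le:ref}
\end{lemma}
{\bf Proof~:} Translate $D$ into itself along the geodesic through $X(w)$ orthogonal to $\del D$. This gives half spaces $D_t$, for $t\geq0$. The sets $\iota^{-1}(D_t)$ are compact, and empty for large $t$. For $w'\in\iota^{-1}(D_t)$, let $c_t(w')$ be the arc of orbit of the translations which joins $\iota(w')$ to its mirror image in $\del D_t$. Call $t$ \emph{good} if all these arcs lift to $\Omega$ from $w'$, without meeting $M$ after their initial point, and if the orbits enter $\Omega$ transversally at all points of $M\cap\iota^{-1}(D_t)$.

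\medskip

Large values of $t$ are good, and the good values form an open set, by compactness. Assume that all $t>t_0$ are good. By completeness the arcs $c_{t_0}(w')$ lift. Their endpoints define an isometric immersion of $\iota^{-1}(D_{t_0})$ into $\Omega$ which covers the reflection. If $t_0$ is not good, the reflected part of $M$ touches $M$ from one side, at an interior point or tangentially along its boundary, with the same mean curvature vector. By the maximum principle and analyticity, $X(M)$ is then symmetric with respect to $\del D_{t_0}$. This is impossible, since all the $p_j$ lie on one side. Hence $0$ is good. \hfill$\Box$

\medskip

We deduce that the sections of $M$ which are far from the points $p_j$ are either tiny or nearly round, and that the latter are covered only once. Reflection is used to prove roundness in a similar way in \cite{Cho-Gul}.

\begin{lemma}
Let $X$ be Alexandrov embedded, $r>0$ and $0<\e\leq\frac1{100}$. Assume that each $p_j$ satisfies $|p_j|\leq\e r/3$ or $|p_j|\geq3r/\e$. Let $\Gamma$ be a connected component of $\{|X|=r\}\subset M$. Then one of the following holds~:
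\begin{enumerate}
\item[(i)] $X(\Gamma)$ lies within hyperbolic distance $20\,\e$ of the point $o=(0,r)$.
\item[(ii)] $\Gamma$ is a closed curve whose image winds exactly once around the vertical axis and has Euclidean length at most $2\pi r\,(1+2\e)$.
\end{enumerate}
\label{le:slice}
\end{lemma}
{\bf Proof~:} Let $(\rho,\theta)$ be hyperbolic polar coordinates centered at $o$ on the totally geodesic plane $\Pi=\{|X|=r\}$. The orthogonal projections of the $p_j$ on $\Pi$ satisfy $\rho\leq2\,\mbox{artanh}(\e/3)<\e$. So Lemma~\ref{le:ref} applies to every half space which does not contain $o$ and whose boundary is orthogonal to $\Pi$ along a tangent line of the circle $\rho=\e$.

\medskip

Take a point of $\Gamma$ where $\rho\geq2\e$. Two such lines pass through its image. They make an angle $\phi$ with the radial direction, where $\sin\phi=\sinh\e/\sinh\rho\leq\frac12$. By Lemma~\ref{le:ref}, the projection of the mean curvature vector on $\Pi$ is nonzero and makes an angle less than $\phi$ with $-\del_\rho$. Hence, near this point, $\Gamma$ is a smooth curve which can be parameterized by $\theta$, and
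\[
|d\rho/d\theta|\leq\sinh\rho\,\tan\phi\leq2\e .
\]
Assume that (i) fails, and follow $\Gamma$ from a point $w(0)$ where $\rho>20\e$. We obtain points $w(\theta)\in\Gamma$, for $0\leq\theta\leq2\pi$, at which $\rho>2\e$.

\medskip

Apply Lemma~\ref{le:ref} to $w(\theta)$ and to the plane which is orthogonal to the radius of angle $\theta$ at distance $\e$ from $o$. The segment from $X(w(\theta))$ to $o$ lifts to $\Omega$ and meets $M$ only at $w(\theta)$. The endpoint of the lift depends continuously on $\theta$ and lies in the discrete set $\iota^{-1}(o)$. So it is a fixed point $\tilde o$. Both $w(0)$ and $w(2\pi)$ are then the first point of $M$ on the same geodesic issued from $\tilde o$, and therefore $w(2\pi)=w(0)$. The bound on the length follows, because the Euclidean metric of $\Pi$ is
\[
r^2\,\frac{d\rho^2+\sinh^2\rho\,d\theta^2}{\cosh^2\rho}\leq r^2(d\rho^2+d\theta^2).
\]
\hfill$\Box$

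\subsection{Irreducibility of the holonomy}

\begin{lemma}
The monodromy of an Alexandrov embedded $n$-noid, with $n\geq3$, is irreducible.
\label{le:irr}
\end{lemma}
{\bf Proof~:} If not, we may assume that it is diagonal. Let $\psi^+$ and $\psi^-$ be the columns of $F$. Near each $z_j$ they are multiples of the two solutions (\ref{eq:fro}). So $[\psi^+]$ and $[\psi^-]$ are distinct rational maps, which both take the value $p_j$ at $z_j$. Their degrees add up to at least $n\geq3$. Hence one of them, say $[\psi^+]$, has a branch point $z_0$, and we may assume that $[\psi^+](z_0)=0$.

\medskip

The maps $X_\tau:=e^\tau\psi^+\psi^{+*}+e^{-\tau}\psi^-\psi^{-*}$ are $n$-noids with the same points $p_j$ as $X$. They are Alexandrov embedded by Proposition~\ref{pr:def}. Choose $r$ so small that Lemma~\ref{le:slice} applies with $\e=\frac1{100}$, and that $|[\psi^+]|=r$ defines a regular level curve surrounding $z_0$. Near this curve, $X_\tau$ converges smoothly to $([\psi^+],0)$ as $\tau\to+\infty$. So for large $\tau$ the set $\{|X_\tau|=r\}$ has a component which is far from $o$ and winds at least twice around the axis. This contradicts Lemma~\ref{le:slice}. \hfill$\Box$

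\medskip

An irreducible $n$-noid is determined by its data up to an isometry, so we regard ${\cal A}_n$ as a subset of ${\cal S}^*$. The trace of the monodromy around $z_j$ is $-2\cos(\pi\sqrt{1-4f_j})$. Hence the condition $f_j\in(0,\frac14)$ is open in $\Hol^{-1}({\cal P}_n)$, and $f_j$ is locally constant on the fibers of $\Hol$. Proposition~\ref{pr:def} and \S 2.3 now give the~:

\begin{proposition}
The set ${\cal A}_n$ is open in $\Hol^{-1}({\cal P}_n)$. The part of ${\cal A}_n$ on which $f_1,\ldots,f_n$ take given values is closed in ${\cal S}^*$.
\label{pr:oc}
\end{proposition}

\section{An a priori estimate for the Weierstrass data}

In this section we bound the functions $m_{jk}$ on ${\cal A}_n$. We first control the area in small balls.

\begin{lemma}
There is $r_0>0$ such that the area of an $n$-noid in any ball of radius $r\leq r_0$ is at most $32\,\pi\,n\,\sinh^2r$.
\label{le:area}
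\end{lemma}
{\bf Proof~:} Let $\rho$ be the distance to the center, and let $\nu$ be the component of the mean curvature vector along $\del_\rho$. On $M$ we have $|\nabla\rho|^2=1-\nu^2$ and $\Delta\rho=(1+\nu^2)\coth\rho+2\nu$. Hence
\[
\Delta\log\sinh\rho=(1+\nu\coth\rho)^2+\frac{\nu^2}{\sinh^2\rho}\geq0 .
\]
Set $S:=\sinh^2\rho$ and $R:=\sinh r$. The smooth function $h:=\log(S+R^2)$ is a convex increasing function of $\log\sinh\rho$, so it is subharmonic. At the $j$-th end it equals $-2(1+\mu_j)\log|z-z_j|+{\cal O}(1)$. Therefore $\int_M\Delta h=4\pi\sum_j(1+\mu_j)\leq8\pi n$. If $r_0$ is small, then $\Delta S\geq3$ and $|\nabla S|^2\leq5S$ in the ball, where consequently
\[
\Delta h\geq\frac{3R^2-2S}{(S+R^2)^2}\geq\frac1{4R^2}.
\]
The result follows. \hfill$\Box$

\begin{proposition}
There is a constant $C(n)$ such that $|m_{jk}|\leq C(n)$ on ${\cal A}_n$, for all $j\neq k$.
\label{pr:bound}
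\end{proposition}
{\bf Proof~:} If $p_j=p_k$, then $m_{jk}=0$. Otherwise we may assume that $v_j=(0,c_j)$ and $v_k=(c_k,0)$, so that $p_j=0$ and $p_k=\infty$. We compare the function $t:=\log|X|$ with the conformal coordinate $w:=(z-z_j)/(z-z_k)$. We apply Lemma~\ref{le:end} at $z_j$ and, after an isometry which changes $|X|$ into $1/|X|$, at $z_k$. This gives $t=\log|w|+\kappa_j+o(1)$ at $z_j$ and $t=\log|w|+\kappa_k+o(1)$ at $z_k$, where
\[
\kappa_j=\log\frac{a_j^2\,|z_j-z_k|}{|c_j|^2},\qquad\kappa_k=-\log\frac{a_k^2\,|z_j-z_k|}{|c_k|^2}.
\]
Since $a_j,a_k<1$, we have
\begin{equation}
2\log|m_{jk}|\leq\kappa_k-\kappa_j .
\label{eq:kappa}
\end{equation}

We estimate the right hand side by the length-area method of Ahlfors. For almost every $\tau$, the set $\{t=\tau\}$ is a finite union of disjoint smooth Jordan curves. It separates $z_j$ from $z_k$ in the sphere, so one of these curves does. Call it $\Gamma_\tau$, and set
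\[
\Lambda(\tau):=\int_{\Gamma_\tau}|\nabla t|\,ds .
\]
This quantity is conformally invariant. In the flat metric $|dw/w|$, the curve $\Gamma_\tau$ has length at least $2\pi$. By the Cauchy-Schwarz inequality, $\int_{\Gamma_\tau}|\nabla t|^{-1}ds\geq4\pi^2/\Lambda(\tau)$ in this metric. As $T\to\infty$, the set $\{|t|\leq T\}$ is contained in a flat cylinder of length $2T-\kappa_k+\kappa_j+o(1)$. The coarea formula gives
\[
2\pi\,(2T-\kappa_k+\kappa_j)+o(1)\geq\int_{-T}^T\frac{4\pi^2}{\Lambda(\tau)}\,d\tau ,
\]
and hence
\begin{equation}
\kappa_k-\kappa_j\leq\int_\R E(\tau)\,d\tau,\qquad\mbox{where}\qquad E:=\max\left(0,\,1-\frac{2\pi}\Lambda\right).
\label{eq:la}
\end{equation}

Put $t_l:=\log|p_l|$ if $p_l\neq0,\infty$, and $t_l:=0$ otherwise. Define
\[
\e(\tau):=3\sum_{l=1}^ne^{-|\tau-t_l|}.
\]
Then $\int_\R\e=6n$, and $\e$ varies by a factor at most $e$ on any interval of length $1$. When $\e(\tau)\leq\frac1{100}$, Lemma~\ref{le:slice} applies to $\Gamma_\tau$ with $r=e^\tau$ and $\e=\e(\tau)$. There are three cases.

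\medskip

\noindent
{\em Case 1 : $\e(\tau)>\frac1{100}$.} Then $E(\tau)\leq1\leq100\,\e(\tau)$.

\medskip

\noindent
{\em Case 2 : $\Gamma_\tau$ satisfies (ii).} In the Euclidean metric $|\nabla t|\leq e^{-\tau}$. So $\Lambda(\tau)\leq2\pi(1+2\e(\tau))$, and $E(\tau)\leq2\,\e(\tau)$.

\medskip

\noindent
{\em Case 3 : $\Gamma_\tau$ satisfies (i).} Let $J$ be the set of such values $\tau$ in an interval $I$ of length $1$, and let $\e_I:=\int_I\e$. The corresponding curves lie within distance $60\,\e_I$ of a geodesic segment of length $1$. They are therefore contained in ${\cal O}(1/\e_I)$ balls of radius $\min(r_0,\e_I)$. We have $E\leq\Lambda$, and $|\nabla t|\leq1$ in the hyperbolic metric. By the coarea formula and Lemma~\ref{le:area},
\[
\int_JE\leq\int_J\Lambda\leq C\,n\,\e_I ,
\]
where $C$ is a universal constant.

\medskip

Adding up the three cases, we get $\int_\R E\leq C'n^2$. We conclude with (\ref{eq:kappa}) and (\ref{eq:la}). \hfill$\Box$

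\section{Deformations with constant holonomy}

We say that a point of ${\cal S}$ has \emph{full rank} if the vectors $(z_jv_j,v_j)$ span $\C^4$. This does not depend on the representative of the data. It fails for instance when $p_j=z_j$ for all $j$, a locus which for minimal surfaces appears in \cite{Kat-Ume-Yam}. We treat the two situations in turn.

\subsection{Data which do not have full rank}

For such data, (\ref{eq:ode}) reduces to a projective structure without branch points. We can then use the infinitesimal form of Hejhal's local injectivity theorem \cite{Hej}.

\begin{lemma}
Let $t\mapsto\xi(t)$ be a holomorphic disk in ${\cal S}^*$, contained in ${\cal A}_n$, along which $\Hol$ is constant. If no $\xi(t)$ has full rank, the disk is constant.
\label{le:low}
\end{lemma}
{\bf Proof~:} It is enough to work on a smaller disk, on which the rank is constant. We represent it by holomorphic data with $z_1,z_2,z_3$ fixed. There are linear forms $\ell_1,\ell_2$ on $\C^2$, holomorphic in $t$ and not both zero, such that $L_z:=z\,\ell_1+\ell_2$ satisfies $L_{z_j}(v_j)=0$ for all $j$. Then $L_z(s)=\sum_j\ell_1(v_j)$ does not depend on $z$, and so $\ell_1(s)=-L_z(s')$.

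\medskip

Let $\psi$ solve (\ref{eq:ode}) and set $\chi:=L_z(\psi)$. Then $\chi'=\ell_1(\psi)+L_z(s)\det(s,\psi)$, and
\[
\chi''=L_z\left(\det(s',\psi)\,s-\det(s,\psi)\,s'\right)=-Q\,\chi .
\]
The map $\psi\mapsto\chi$ is nonzero and commutes with the monodromy, which is irreducible. So it is an isomorphism onto the solutions of $\chi''+Q\chi=0$. Since $\Hol$ is constant, we can choose a basis of these solutions which is holomorphic in $t$ and whose monodromy does not depend on $t$. Let $g$ be the quotient of its two elements. It is locally injective on $M$, including at $z=\infty$ because $Q={\cal O}(z^{-4})$, and its Schwarzian derivative is $2Q$.

\medskip

The vector field $V:=(\del_tg/\del_zg)\,\del_z$ is unchanged when $g$ is composed with a fixed M\"obius transformation. Hence it is single valued and holomorphic on $M$. Near $z_j$, up to such a composition, $g=(z-z_j(t))^{\mu_j}h(t,z)$ with $h$ holomorphic and nonzero. So $V$ extends holomorphically to $z_j$, where its value is $-\frac{dz_j}{dt}\,\del_z$. It vanishes at $z_1,z_2,z_3$, hence identically. Thus the points $z_j$, the map $g$ and the function $Q$ do not depend on $t$. By (W1), the disk is constant. \hfill$\Box$

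\subsection{Data of full rank}

\begin{lemma}
Let $\xi_0\in{\cal S}$ have full rank. There are a chart as in \S 2.1 and a polynomial $\varphi_0$ in the $m_{jk}$, with $\varphi_0(\xi_0)\neq0$, which have the following property. The set $\{\varphi_0\neq0\}\subset{\cal S}$ lies in the chart, and on this set the coordinates $z_j,v_j$ are polynomials in the $m_{jk}$ and $1/\varphi_0$.
\label{le:inv}
\end{lemma}
{\bf Proof~:} Given four indices $a,b,c,d$, write $z_{ab}:=z_a-z_b$ and set
\[
\begin{array}{lll}
Z_1:=z_{ab}z_{cd},&Z_2:=z_{ac}z_{db},&Z_3:=z_{ad}z_{bc},\\[2mm]
M_1:=m_{ab}m_{cd},\quad&M_2:=m_{ac}m_{db},\quad&M_3:=m_{ad}m_{bc}.
\end{array}
\]
We have $\sum_iZ_i=0$, and the Pl\"ucker relation for $v_a,v_b,v_c,v_d$ reads $\sum_iM_iZ_i=0$. By a Laplace expansion, the determinant of the four vectors $(z_jv_j,v_j)$ is $Z_1Z_2(M_2-M_1)$. When it is not zero, the two relations give the cross ratio of the four points~:
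\[
\frac{Z_1}{Z_3}=\frac{M_3-M_2}{M_2-M_1}.
\]
At $\xi_0$, we may assume that the vectors of indices $1,2,3,4$ form a basis. Any other vector is nonzero, so it forms a basis with three of these. Choose an affine coordinate in which the points of $\xi_0$ are finite, and fix $z_1,z_2,z_3$ at their values for $\xi_0$. Then $z_4$, and after it every $z_j$, is given by a rational function of the $m_{jk}$ which is regular at $\xi_0$. The same holds for $\det(v_j,v_k)=m_{jk}z_{jk}$. If $v_a,v_b$ are independent at $\xi_0$, the normalization $v_a=(1,0)$, $v_b=(0,*)$ gives
\[
v_j=\left(\frac{\det(v_j,v_b)}{\det(v_a,v_b)},\ \det(v_a,v_j)\right).
\]
We take for $\varphi_0$ the product of all the denominators which have been used. \hfill$\Box$

\subsection{Application of the maximum principle}

\begin{proposition}
Every point of ${\cal A}_n$ is isolated in its fiber of $\Hol$ in ${\cal S}^*$.
\label{pr:iso}
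\end{proposition}
{\bf Proof~:} Suppose not. Then, for some values of $f_1,\ldots,f_n$, the following set is not empty~: the set ${\cal K}$ of points of ${\cal A}_n$ which have these values and at which the fiber of $\Hol$ has positive dimension. It is closed in ${\cal S}^*$, by Proposition~\ref{pr:oc} and the upper semicontinuity of the dimension of fibers \cite{Chi}. Through each point of ${\cal K}$ passes a nonconstant holomorphic disk contained in the fiber. By Proposition~\ref{pr:oc} this disk, if small enough, lies in ${\cal K}$. By Lemma~\ref{le:low}, ${\cal K}$ contains a point $\xi_0$ of full rank. We take the chart and the polynomial $\varphi_0$ of Lemma~\ref{le:inv}.

\medskip

We first construct a polynomial $\Theta(z_j,v_j)$, nonzero at $\xi_0$, such that coordinates with $\Theta\neq0$ and with the given values of the $f_j$ always define a point of ${\cal S}^*$. Suppose that data with these values have reducible monodromy. A solution which spans an invariant line is, near each $z_j$, a multiple of one of the solutions (\ref{eq:fro}). So it has the form
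\[
\psi=R(z)\,\prod_j(z-z_j)^{-(1\pm\mu_j)/2},
\]
where $R$ is a pair of polynomials of degree at most $n$. Conversely, a nonzero solution of this form spans an invariant line. For each of the $2^n$ choices of signs, (\ref{eq:ode}) is a homogeneous linear system for the coefficients of $R$, whose entries are polynomials in the $z_j,v_j$. At $\xi_0$ it has only the trivial solution, so one of its maximal minors is nonzero there. We let $\Theta$ be the product of these $2^n$ minors, of the resultant of $P$, and of $\prod_{j<k}(z_j-z_k)$.

\medskip

For a large integer $q$, the function $\varphi:=\varphi_0^q\,\Theta$ is a polynomial in the $m_{jk}$ which is divisible by $\varphi_0$. Consider
\[
{\cal K}_1:=\{\xi\in{\cal K}\,:\,|\varphi(\xi)|\geq|\varphi(\xi_0)|\}.
\]
By Proposition~\ref{pr:bound}, the $m_{jk}$ are bounded on ${\cal K}_1$. Hence $|\varphi_0|$ and $|\Theta|$ are bounded away from $0$ on ${\cal K}_1$, and the coordinates are bounded. So ${\cal K}_1$ lies in a compact subset of ${\cal S}^*$. Being closed, it is compact.

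\medskip

Thus $|\varphi|$ attains its maximum over ${\cal K}$, on a compact set ${\cal K}_2$. Choose a point of ${\cal K}_2$ at which $\sum|m_{jk}|^2$ is largest, and a nonconstant holomorphic disk in ${\cal K}$ through this point. By the maximum principle, $\varphi$ is constant on the disk, which therefore lies in ${\cal K}_2$. By the maximum principle again, all the $m_{jk}$ are constant on the disk. Lemma~\ref{le:inv} shows that the disk is constant, a contradiction. \hfill$\Box$

\medskip

\noindent
{\bf Proof of Theorem~\ref{th:2}~:} The first assertion is Lemma~\ref{le:irr}. Near $X$, the map $\Hol$ is holomorphic between manifolds of the same dimension, and $X$ is isolated in its fiber. Hence there are an integer $d$ and arbitrarily small neighborhoods ${\cal V}$ of $X$ in ${\cal S}^*$ on which $\Hol$ is a proper branched covering of degree $d$ onto an open set ${\cal V}'\subset{\cal R}$ \cite{Chi}. By Proposition~\ref{pr:oc}, if ${\cal V}$ is small then
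\begin{equation}
{\cal U}:={\cal V}\cap{\cal A}_n={\cal V}\cap\Hol^{-1}({\cal P}_n).
\label{eq:U}
\end{equation}
So $\Hol({\cal U})={\cal V}'\cap{\cal P}_n$, and ${\cal U}$ contains all the preimages in ${\cal V}$ of these polygons. The critical values form a nowhere dense analytic subset of ${\cal V}'$, whose intersection with ${\cal P}_n$ is nowhere dense. \hfill$\Box$

\section{The moduli space theory and the nondegeneracy of the surfaces}

Throughout this section, $u$ is a real Jacobi field on an $n$-noid which is ${\cal O}(|\zeta|^\gamma)$ at each end, where $\zeta=z-z_j$ and $\gamma>1$. By (\ref{eq:jac}) we have $u_{z\bar z}={\cal O}(|\zeta|^{\gamma+2\mu_j-2})$. Hence $u$ is the sum of a harmonic function and of a term ${\cal O}(|\zeta|^{\gamma'})$, for any noninteger $\gamma'\in(1,\gamma+2\mu_j]$. The harmonic function vanishes to order $2$. Iterating, and using elliptic estimates, we get
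\begin{equation}
|u|+|\zeta|\,|u_z|={\cal O}(|\zeta|^\gamma)\qquad\mbox{for every }\gamma<2 .
\label{eq:decay}
\end{equation}

Let $\nabla$ now denote the gradient for the spherical metric $4\sigma|dz|^2$, away from the zeros of $Q$. Following \cite{Mon-Ros} and \cite{Eji-Kot}, consider the locally defined map
\[
X_u:=u\,N+dN(\nabla u)
\]
with values in $\R^3$. Its differential is $dN\circ(\mbox{Hess}\,u+u\,\mbox{Id})$, and the symmetric operator in parentheses is trace free by (\ref{eq:jac}). So $X_u$ is either constant or a branched conformal minimal immersion with normal $N$. The function $|X_u|^2=u^2+|\nabla u|^2$ is single valued, and (\ref{eq:decay}) gives
\begin{equation}
|X_u|={\cal O}(|\zeta|^{\gamma-\mu_j})\qquad\mbox{for every }\gamma<2 .
\label{eq:hedge}
\end{equation}
In particular, if $X_u$ is locally constant, then $u\equiv0$.

\medskip

{\bf Proof of Theorem~\ref{th:3}~:} Suppose that $u\not\equiv0$. For the metric induced by $X_u$ we have
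\begin{equation}
\Delta\log|X_u|=\frac{2\,u^2}{|X_u|^4}.
\label{eq:sub}
\end{equation}
Choose the affine coordinate so that $\infty$ is neither an end nor an umbilic point. Then $\Wr(P)$ has degree $2n-4$. Consider
\[
h:=\log|X_u|+\log|\Wr(P)|-\sum_j(2-\mu_j)\log|z-z_j| .
\]
This function is subharmonic away from the ends and from the zeros of $Q$. It is bounded above near these zeros, since $|\nabla u|=|u_z|\,e^\omega/|Q|$. By (\ref{eq:hedge}), near $z_j$ it is at most $\delta\log(1/|\zeta|)+C_\delta$ for every $\delta>0$. So $h$ extends to a subharmonic function on $\C$. At infinity,
\[
h\leq\Big(\sum_j\mu_j-4\Big)\log|z|+C .
\]
If $\sum_j\mu_j\leq4$, then $h$ is bounded above, hence constant. Then (\ref{eq:sub}) forces $u\equiv0$, a contradiction. The hypothesis always holds when $n=4$, and ${\cal M}^u_{0,n}$ is a real analytic manifold of dimension $3n$ near a nondegenerate surface \cite{Pac-Pim}. \hfill$\Box$

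\medskip

{\bf A criterion for nondegeneracy~:} For general exponents, we show that degeneracy forces an algebraic condition on the data. As in \cite{Kor-Kus-Rat} and \cite{GKKRS}, the idea is to integrate a conservation law attached to $u$.

\begin{proposition}
An $n$-noid whose data do not lie in ${\cal W}$ is nondegenerate.
\label{pr:nd}
\end{proposition}
{\bf Proof~:} Let $\tilde A$ be the trace free Hermitian matrix which fixes $F^{-1}s$. Its entries are linear functions of $N$, so they solve (\ref{eq:jac}). The matrix $A:=F\tilde AF^{-1}$ is single valued, trace free, and satisfies $As=s$. Differentiating, we get
\[
A_{\bar z}\,s=0\qquad\mbox{and}\qquad A_z\,s=(1-A)\,s' .
\]
The trace free matrices which annihilate $s$ form a line, which contains $F'F^{-1}$. So $A_{\bar z}$ commutes with $F'F^{-1}$. It follows that $A_{z\bar z}=F\tilde A_{z\bar z}F^{-1}=-2\sigma A$. From the formula $A=2e^{-\omega}s\,(F^{-1}s)^*F^{-1}-1$, we see that $A={\cal O}(|\zeta|^{-1})$ at the ends. By elliptic estimates, $dA={\cal O}(|\zeta|^{-2})$.

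\medskip

Since $u$ and $A$ both solve (\ref{eq:jac}), the form
\[
(A\,u_z-u\,A_z)\,dz-(A\,u_{\bar z}-u\,A_{\bar z})\,d\bar z
\]
is closed on $M$. It is ${\cal O}(|\zeta|^{\gamma-2})$ with $\gamma>1$, so it has no period around the ends. As the genus is $0$, it is the differential of a bounded trace free matrix $Y$. Set $\phi:=(u+Y)\,s$. Then
\[
\phi_{\bar z}=u_{\bar z}\,s-u_{\bar z}\,As+u\,A_{\bar z}s=0 .
\]
So $\phi$ is holomorphic, with at most simple poles at the $z_j$, and it vanishes at $\infty$. In other words $\phi=R/\prod_j(z-z_j)$, where $R$ is a pair of polynomials of degree at most $n-1$. Since $Y$ and $A$ are trace free, we have $\det(s,As')=-Q$ and
\[
\det(\phi,s')+\det(s,\phi')=2uQ+\det(s,Y_zs)=2uQ-u\det(s,(1-A)s')=0 .
\]
Thus $R$ lies in the kernel of the differential of $\Wr$ at $P$. By (W2), after adding a constant trace free matrix to $Y$, we have $\phi=0$.

\medskip

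Now $Y+uA$ is trace free and annihilates $s$. Where $Q\neq0$ we have $A_{\bar z}\neq0$, so $Y+uA=b\,A_{\bar z}$ for some function $b$. Differentiation with respect to $z$ gives
\[
2\,u_z\,A=b_z\,A_{\bar z}-2\,b\,\sigma\,A .
\]
The matrices $A$ and $A_{\bar z}$ are independent. Hence $b=-u_z/\sigma$ and $(u_z/\sigma)_z=0$. This means that the trace free part of $\mbox{Hess}\,u$ vanishes. So $X_u$ is locally constant, and $u\equiv0$. \hfill$\Box$

\medskip

{\bf Proof of Theorem~\ref{th:1}~:} By (\ref{eq:U}), ${\cal A}_n$ is locally a real analytic subset of ${\cal S}^*$. Let ${\cal Z}$ be the union of ${\cal W}$ and of the critical set of $\Hol$. The set ${\cal B}:={\cal A}_n-{\cal Z}$ is open in ${\cal A}_n$. It is a manifold of dimension $3n-6$, and it consists of nondegenerate surfaces by Proposition~\ref{pr:nd}.

\medskip

Let ${\cal V}$ be as in the proof of Theorem~\ref{th:2}. Since $\Hol$ is proper and finite on ${\cal V}$, the set $\Hol({\cal V}\cap{\cal Z})$ is a nowhere dense analytic subset of ${\cal V}'$. So it does not contain ${\cal V}'\cap{\cal P}_n=\Hol({\cal U})$, and ${\cal U}$ meets ${\cal B}$. Hence ${\cal B}$ is dense, and ${\cal A}_n$ has dimension $3n-6$ at each of its points.

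\medskip

Before the quotient by isometries, the space of Alexandrov embedded $n$-noids is locally the product of ${\cal A}_n$ with $PSL(2,\C)$, which has dimension $6$. Up to the labeling of the ends, ${\cal M}^u_{0,n}$ is an open subset of this space. \hfill$\Box$

\medskip

{\bf Proof of Theorem~\ref{th:4}~:} Label the ends, and let $\pi:{\cal M}^u_{0,n}\to(\del\HH^3)^n$ be the real analytic map which records their limit points. Let $\tilde{\cal B}\subset{\cal M}^u_{0,n}$ be the open dense manifold which lies over ${\cal B}$. Choose a countable basis of relatively compact semianalytic open sets $O$ of ${\cal M}^u_{0,n}$. Each $\pi(O)$ lies in the closure of the subanalytic set $\pi(O\cap\tilde{\cal B})$. Hence $\pi(O)-\pi(O\cap\tilde{\cal B})$ has measure zero.

\medskip

Let $(p_j)_j$ lie in none of these null sets and be a regular value of the restriction of $\pi$ to $\tilde{\cal B}$. By Sard's theorem, this holds almost everywhere. Every $O$ which meets ${\cal M}^m_{0,(p_j)_j}$ then meets it at a point of $\tilde{\cal B}$. So $\tilde{\cal B}\cap{\cal M}^m_{0,(p_j)_j}$ is open and dense in ${\cal M}^m_{0,(p_j)_j}$, and it is a manifold of dimension $3n-2n=n$. \hfill$\Box$

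\begin{remark}
The mapping class group acts ergodically on the space of polygons with given side lengths \cite{Goldman}. Consider the set of polygons of all embedded $n$-noids, for all choices of generators. It is invariant, and it is open by Theorem~\ref{th:2}. Hence, as soon as one embedded $n$-noid has exponents $\mu_1,\ldots,\mu_n$, almost every polygon with sides $\pi(1-\mu_j)$ is the holonomy of an embedded $n$-noid.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ale} A.D. Alexandrov. {\em A characteristic property of spheres}. Ann. Mat. Pura Appl. {\bf 58}, (1962), 303-315.

\bibitem{Bob-Pav-Spr} A.I. Bobenko, T.V. Pavlyukevich and B.A. Springborn. {\em Hyperbolic constant mean curvature one surfaces: spinor representation and trinoids in hypergeometric functions}. Math. Z. {\bf 245}, (2003), 63-91.

\bibitem{Bry} R.L. Bryant. {\em Surfaces of mean curvature one in hyperbolic space}. Ast\'erisque {\bf 154-155}, (1987), 321-347.

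\bibitem{Chi} E.M. Chirka. {\em Complex analytic sets}. Kluwer (1989).

\bibitem{Cho-Gul} B. Chow and R. Gulliver. {\em Aleksandrov reflection and geometric evolution of hypersurfaces}. Comm. Anal. Geom. {\bf 9}, (2001), 261-280.

\bibitem{Col-Hau-Ros} P. Collin, L. Hauswirth and H. Rosenberg. {\em The geometry of finite topology Bryant surfaces}. Ann. of Math. {\bf 153}, (2001), 623-659.

\bibitem{Cos-Ros} C. Cos\'{\i}n and A. Ros. {\em A Plateau problem at infinity for properly immersed minimal surfaces with finite total curvature}. Indiana Univ. Math. J. {\bf 50}, (2001), 847-879.

\bibitem{Eji-Kot} N. Ejiri and M. Kotani. {\em Index and flat ends of minimal surfaces}. Tokyo J. Math. {\bf 16}, (1993), 37-48.

\bibitem{Gol} L.R. Goldberg. {\em Catalan numbers and branched coverings by the Riemann sphere}. Adv. Math. {\bf 85}, (1991), 129-144.

\bibitem{Goldman} W.M. Goldman. {\em Ergodic theory on moduli spaces}. Ann. of Math. {\bf 146}, (1997), 475-507.

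\bibitem{GKKRS} K. Grosse-Brauckmann, N. Korevaar, R. Kusner, J. Ratzkin and J. Sullivan. {\em Coplanar $k$-unduloids are nondegenerate}. Int. Math. Res. Not. (2009), 3391-3416.

\bibitem{Gro-Kus-Sul} K. Grosse-Brauckmann, R. Kusner and J. Sullivan. {\em Triunduloids: embedded constant mean curvature surfaces with three ends and genus zero}. J. Reine Angew. Math. {\bf 564}, (2003), 35-61.

\bibitem{Hej} D.A. Hejhal. {\em Monodromy groups and linearly polymorphic functions}. Acta Math. {\bf 135}, (1975), 1-55.

\bibitem{Kat-Ume-Yam} S. Kato, M. Umehara and K. Yamada. {\em General existence of minimal surfaces of genus zero with catenoidal ends and prescribed flux}. Comm. Anal. Geom. {\bf 8}, (2000), 83-114.

\bibitem{Kor-Kus-Rat} N. Korevaar, R. Kusner and J. Ratzkin. {\em On the nondegeneracy of constant mean curvature surfaces}. Geom. Funct. Anal. {\bf 16}, (2006), 891-923.

\bibitem{Kus-Maz-Pol} R. Kusner, R. Mazzeo and D. Pollack. {\em The moduli space of complete embedded constant mean curvature surfaces}. Geom. Funct. Anal. {\bf 6}, (1996), 120-137.

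\bibitem{Lev-Ros} G. Levitt and H. Rosenberg. {\em Symmetry of constant mean curvature hypersurfaces in hyperbolic space}. Duke Math. J. {\bf 52}, (1985), 53-59.

\bibitem{Mee-Tin} W.H. Meeks III and G. Tinaglia. {\em Existence of regular neighborhoods for $H$-surfaces}. Illinois J. Math. {\bf 55}, (2011), 835-844.

\bibitem{Mon-Ros} S. Montiel and A. Ros. {\em Schr\"odinger operators associated to a holomorphic map}. Lecture Notes in Math. {\bf 1481}, Springer (1991), 147-174.

\bibitem{Pac-Pim} F. Pacard and F.A.A. Pimentel. {\em Attaching handles to Bryant surfaces}. arXiv:math/0112224.

\bibitem{Per-Ros} J. P\'erez and A. Ros. {\em The space of properly embedded minimal surfaces with finite total curvature}. Indiana Univ. Math. J. {\bf 45}, (1996), 177-204.

\bibitem{Tra} M. Traizet. {\em Opening nodes on horosphere packings}. arXiv:1403.7956.

\bibitem{Ume-Yam-1} M. Umehara and K. Yamada. {\em A duality on CMC-1 surfaces in hyperbolic space, and a hyperbolic analogue of the Osserman inequality}. Tsukuba J. Math. {\bf 21}, (1997), 229-237.

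\bibitem{Ume-Yam-2} M. Umehara and K. Yamada. {\em Metrics of constant curvature 1 with three conical singularities on the 2-sphere}. Illinois J. Math. {\bf 44}, (2000), 72-94.

\end{thebibliography}
\end{document}
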